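\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Cap}{cap}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Weak inverse mean curvature flow in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem
\[
\begin{cases}
\Delta_1u=|Du| &\text{in }\G\setminus K,\\
u=0 &\text{on }K,\\
u\to+\infty &\text{at infinity,}
\end{cases}
\]
where $\G$ is a Carnot group of any step, derivatives are horizontal, and $K$ is any compact set of positive $1$-capacity. We show that the gradient term forces an interior H\"older estimate for $\Delta_pu=|\nabla u|^p$ which is uniform as $p\to1^+$. As a consequence, the $p$-capacitary potentials of $K$ yield in the limit a canonical weak inverse mean curvature flow. The flow is locally Lipschitz for a dense class of initial sets, and in groups of Heisenberg type it is asymptotic to gauge spheres.
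\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is devoted to the exterior problem
\begin{equation}\label{pb}
\begin{cases}
\Div\Big(\dfrac{Du}{|Du|}\Big)=|Du| &\text{in }\Omega:=\G\setminus K,\\
u=0 &\text{on }K,\\
u\to+\infty &\text{at infinity.}
\end{cases}
\end{equation}
Here $\G$ is a Carnot group of arbitrary step $s$ and homogeneous dimension $Q\ge2$, gradient and divergence are the horizontal ones, and $K$ is compact. Formally, the level sets of $u$ start from $\partial K$ and move along the horizontal normal with speed equal to the reciprocal of their horizontal mean curvature. We look for a solution with no restriction on the group and no regularity assumption on $K$.

\medskip

On Riemannian manifolds the weak theory of \eqref{pb} is due to Huisken and Ilmanen \cite{HI}. Moser \cite{Mo} observed that, if $v$ is positive and $p$-harmonic, then $u=(1-p)\log v$ solves
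\begin{equation}\label{eqp}
\Delta_pu=|\nabla u|^p,
\end{equation}
and he obtained the flow in $\R^n$ by letting $p\to1^+$. The method was extended to manifolds in \cite{KN,MRS}; see \cite{Xu,CL} for later developments and \cite{FGP} for continuous metrics. Locally uniform compactness is usually obtained from a gradient bound, whose source is the Bochner formula together with a lower curvature bound.

\medskip

Such a tool is missing in a general Carnot group. The closest result we know is that of Pisante and Vecchi \cite{PV}. In the Heisenberg group $\mathbb H^n$ they construct a Lipschitz solution with logarithmic growth, provided $\partial K$ is smooth and $K$ satisfies a uniform interior gauge-ball condition. This is a real restriction at characteristic points: a Euclidean ball centered at the origin violates it. To the best of our knowledge, existence was open in general Carnot groups, and also in $\mathbb H^n$ for general smooth initial sets. Note that the classical H\"older estimate for $p$-harmonic functions \cite{CDG1} is of no help, since its exponent degenerates as $p\to1^+$.

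\medskip

A different point of view comes from the Euclidean $BV$ theory of $-\Delta_1u+g(u)|Du|=h(u)f$, developed in \cite{MS,LS} and by Balducci, Oliva and Petitta in \cite{BOP}. There the gradient term is a source of regularity. It controls the total variation, and after multiplication by an exponential of $u$ it leads to a closed chain of inequalities, which excludes jumps and identifies the equation. No curvature is involved.

We apply this idea to \emph{two} solutions at once. A suitable pair of exponential weights turns the gradient terms into a $BV$ bound for the powers of the difference of the solutions. When the second solution is a left translate of the first, the bound improves itself by iteration.

\medskip

In this way we prove that solutions of \eqref{eqp} satisfy an interior H\"older estimate whose exponent and constant do not depend on $p\in(1,\frac32]$ (Theorem \ref{holder}). Our main result, Theorem \ref{main}, then solves \eqref{pb} in every Carnot group and for every compact $K$ of positive $1$-capacity. The whole family $(1-p)\log v_p$, where $v_p$ is the $p$-capacitary potential of $K$, converges locally uniformly in $\Omega$. The limit is the smallest nonnegative proper solution, and the perimeter of its sublevel sets is $e^t\Cap_1(K)$.

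For a class of initial sets which is dense in every Carnot group, the solution is locally Lipschitz, hence a weak solution in the original sense of \cite{HI} (Theorem \ref{lip}). In groups of Heisenberg type, every flow becomes a gauge sphere after rescaling (Theorem \ref{asym}). For arbitrary $K$ we obtain H\"older continuity only: we do not prove an interior Lipschitz bound, and we do not claim that our exponent is optimal.

\medskip

The paper is organized as follows. Section \ref{sec:prel} contains the notation and the weights. In Section \ref{sec:p} we prove the uniform estimates for $p>1$. Section \ref{sec:1} treats the case $p=1$, and Section \ref{sec:ex} deals with Lipschitz regularity and with the behavior at infinity.

\section{Notation and preliminary tools}\label{sec:prel}

\subsection{Carnot groups}
We identify $\G$ with $\R^n$, $n\ge2$, through exponential coordinates, and we denote the dilations by $\delta_r$. We fix a left-invariant basis $X_1,\dots,X_m$ of the first layer and set
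\[
\nabla f=(X_1f,\dots,X_mf),\qquad \Div z=\sum_iX_iz_i,\qquad A_p(\xi)=|\xi|^{p-2}\xi,\qquad \Delta_pf=\Div A_p(\nabla f).
\]
Sobolev spaces and $BV$ refer to $\nabla$. Unless otherwise stated, Lipschitz functions refer to the Carnot--Carath\'eodory distance $d$. We write $\|x\|=d(0,x)$, $B_r(x)$ for the $d$-balls and $B_r=B_r(0)$. The Euclidean norm and balls are $|x|$ and $B^e_r(x)$. On bounded sets,
\begin{equation}\label{dist}
C^{-1}|x-y|\le d(x,y)\le C|x-y|^{1/s}.
\end{equation}
The Lebesgue measure is invariant under left and right translations, and $|B_r|=r^Q|B_1|$. Constants $C$ may change from line to line, but they never depend on $p\in[1,\frac32]$.

We use the Poincar\'e and Sobolev inequalities \cite{J,GN}:
\begin{equation}\label{sob}
\int_{B_r(x)}|f-f_{B_r(x)}|\le Cr\int_{B_r(x)}|\nabla f|,\qquad
\|f\|_{L^{p^*}(\G)}\le C\|\nabla f\|_{L^p(\G)},\quad p^*=\frac{Qp}{Q-p}.
\end{equation}
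In the second one $f$ has compact support, and for $p=1$ it may be a $BV$ function.

\begin{lemma}\label{transl}
Let $0<\rho<R\le2$ and $F\in W^{1,1}(B_R)$. If $|g|$ is small in terms of $R-\rho$, then
\[
\int_{B_\rho}|F(gx)-F(x)|\,dx\le C|g|^{1/s}\int_{B_R}|\nabla F|.
\]
\end{lemma}
\begin{proof}
By \eqref{dist}, $d(gx,x)\le r:=C|g|^{1/s}$ for $x\in B_2$. Assume $2r\le R-\rho$. Cover $B_\rho$ by balls $B_r(x_j)$, with $x_j\in B_\rho$, whose doubles have bounded overlap. Let $c_j$ be the mean of $F$ on $B_{2r}(x_j)$. Since $x\mapsto gx$ preserves the measure,
\[
\int_{B_\rho\cap B_r(x_j)}|F(gx)-F(x)|\,dx\le2\int_{B_{2r}(x_j)}|F-c_j|\le Cr\int_{B_{2r}(x_j)}|\nabla F|.
\]
It remains to sum over $j$.
\end{proof}

\subsection{Continuous $BV$ functions and the Anzellotti pairing}
Let $U\subset\G$ be open. A function $u\in L^1_{\rm loc}(U)$ is in $BV_{\rm loc}(U)$ if its distributional horizontal gradient $Du$ is a Radon measure. The perimeter of $E$ is $P(E)=|D\chi_E|(\G)$, and the coarea formula $|Du|=\int_\R|D\chi_{\{u<t\}}|\,dt$ holds \cite{GN}.

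We write $z\in\mathcal{DM}^\infty_{\rm loc}(U)$ if $z\in L^\infty(U)^m$ and $\Div z$ is a Radon measure. For such a field and for $u\in C(U)\cap BV_{\rm loc}(U)$, we define as in \cite{An}
\[
(z,Du):=\Div(uz)-u\Div z .
\]
This equals $z\cdot\nabla u$ if $u$ is Lipschitz, and $z\cdot Du$ if $z$ is smooth.

\begin{lemma}\label{leib}
Let $u,v\in C(U)\cap BV_{\rm loc}(U)$, $z\in\mathcal{DM}^\infty_{\rm loc}(U)$ and $F\in C^1(\R^2)$. Then $(z,Du)$ is a measure with $|(z,Du)|\le\|z\|_\infty|Du|$, and
\[
D[F(u,v)]=F_uDu+F_vDv,\qquad \Div(F(u,v)z)=F\Div z+F_u(z,Du)+F_v(z,Dv).
\]
\end{lemma}
\begin{proof}
Let $u_\varepsilon(x)=\int\rho_\varepsilon(y)u(yx)\,dy$, where $\rho_\varepsilon$ is a mollifier. Then $u_\varepsilon\to u$ locally uniformly. By left invariance, $|\nabla u_\varepsilon|$ is dominated by the mollification of $|Du|$. Hence $z\cdot\nabla u_\varepsilon=\Div(u_\varepsilon z)-u_\varepsilon\Div z$ converges to $(z,Du)$ weakly as measures, and the bound follows. Both formulas hold for $u_\varepsilon,v_\varepsilon$, and they pass to the limit because $F$, $F_u$ and $F_v$ converge locally uniformly.
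\end{proof}

\subsection{A pair of exponential weights}
For $q\ge3$ let $\theta(w)=\theta_q(w):=w_+^qe^{3w}$. This function is $C^2$ and satisfies $\theta''\ge3\theta'\ge9\theta\ge0$. For $1\le p\le\frac32$, $u,v\in\R$ and $w=u-v$, we set
\begin{equation}\label{ab}
a(u,v)=e^{-2u}\,\frac{\theta'(w)-(2-\frac p2)\theta(w)}{2-p},\qquad
b(u,v)=e^{-2u}\,\frac{\frac p2\theta(w)-\theta'(w)}{2-p}.
\end{equation}

\begin{lemma}\label{weights}
One has $0\le a\le2e^{-2u}\theta'$, $0\le-b\le2e^{-2u}\theta'$, $a_v\le0$ and $b_u\le0$. Moreover, with $\frac1{p'}=1-\frac1p$,
\begin{equation}\label{alg}
a+a_u+\frac{a_v}{p'}+\frac{b_u}p\;=\;b+b_v+\frac{b_u}{p'}+\frac{a_v}p\;=\;\frac12e^{-2u}\theta(w).
\end{equation}
\end{lemma}
\begin{proof}
The bounds on $a$ and $b$ follow from $\theta'\ge3\theta$. Next,
\[
(2-p)e^{2u}a_v=-\theta''+\big(2-\tfrac p2\big)\theta',\qquad (2-p)e^{2u}b_u=-\theta''+\big(2+\tfrac p2\big)\theta'-p\theta,
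\]
and both are nonpositive because $\theta''\ge3\theta'$. Subtracting, we find
\[
\ell:=\frac{b_u-a_v}p=e^{-2u}\frac{\theta'-\theta}{2-p}.
\]
Since $a_u+a_v=-2a$ and $b_u+b_v=-2b$, the first two expressions in \eqref{alg} are $-a+\ell$ and $-b-\ell$. By \eqref{ab}, each equals $\frac12e^{-2u}\theta$.
\end{proof}

\section{The case $p>1$: estimates independent of $p$}\label{sec:p}

In this section $1<p\le\frac32$.

\begin{defin}
A function $u\in W^{1,p}_{\rm loc}(U)\cap L^\infty_{\rm loc}(U)$ is a solution of \eqref{eqp} in $U$ if
\[
\int A_p(\nabla u)\cdot\nabla\varphi+\int|\nabla u|^p\varphi=0
\]
for every bounded $\varphi\in W^{1,p}(U)$ with compact support.
\end{defin}

The class of solutions is invariant under left translations, dilations and addition of constants. The main result of this section is the following.

\begin{theorem}\label{holder}
Let $0<\alpha<\frac1{3s}$. There is $C=C(\G,\alpha)$ such that every solution $u$ of \eqref{eqp} in $B_{4r}(x_0)$, with $1<p\le\frac32$, satisfies
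\[
|u(x)-u(y)|\le C\Big(\frac{d(x,y)}r\Big)^\alpha\qquad\text{for all }x,y\in B_r(x_0).
\]
\end{theorem}

\subsection{A priori estimates}
The first lemma is the Harnack inequality for $p$-harmonic functions with constant $C^{1/(p-1)}$. This dependence on $p$ is known in other settings \cite{Mo,MRS,PV}; we include the usual argument.

\begin{lemma}\label{harnack}
If $u$ solves \eqref{eqp} in $B_{2r}(x_0)$, then
\[
\int_{B_r(x_0)}|\nabla u|^p\le Cr^{Q-p},\qquad \osc_{B_r(x_0)}u\le C_0,
\]
where $C$ and $C_0$ depend only on $\G$.
\end{lemma}
\begin{proof}
Let $\eta$ be a cut-off function and $\lambda\in\R$. Testing with $\eta^pe^{\lambda u}$ and using the H\"older inequality, we get
\begin{equation}\label{cacc}
|\lambda+1|^p\int\eta^pe^{\lambda u}|\nabla u|^p\le p^p\int|\nabla\eta|^pe^{\lambda u}.
\end{equation}
The choice $\lambda=0$ gives the first estimate.

For the second one, by scaling and by a chain of balls, it suffices to bound $\osc_{B_1}u$ when $u$ is a solution in $B_L$, for a large $L=L(\G)$. The first estimate and \eqref{sob} bound the mean oscillation of $u$ on all balls whose double lies in $B_L$. By the John--Nirenberg lemma in doubling spaces \cite{Bu}, there is $\sigma=\sigma(\G)\in(0,2)$ with
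\begin{equation}\label{jn}
\int_{B_2}e^{\sigma u}\int_{B_2}e^{-\sigma u}\le C.
\end{equation}
If $|\lambda|\ge2$, then $|\lambda|\le2|\lambda+1|$. So \eqref{cacc} and the H\"older inequality give, for $f=e^{\lambda u}$,
\[
\int\eta|\nabla f|\le3\|\nabla\eta\|_\infty\int_{\supp\eta}f .
\]
By the Sobolev inequality, $\|f\|_{L^{1^*}(B_\rho)}\le C(R-\rho)^{-1}\int_{B_R}f$ for $1\le\rho<R\le2$. Iterating with $\lambda=\pm2(1^*)^k$, we obtain
\[
\sup_{B_\rho}e^{\pm2u}\le C(R-\rho)^{-Q}\int_{B_R}e^{\pm2u}.
\]
The standard absorption argument lowers the exponent, so that $\sup_{B_1}e^{\pm\sigma u}\le C\int_{B_2}e^{\pm\sigma u}$. We conclude by \eqref{jn}.
\end{proof}

In the next lemma the gradient term provides the whole left-hand side.

\begin{lemma}\label{two}
Let $u,v$ solve \eqref{eqp} in $U$, with $0\le u,v\le C_0$, and let $w=u-v$. For every $q\ge3$ and every $\zeta\in C^1_c(U)$ with $0\le\zeta\le1$,
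\begin{equation}\label{twoeq}
\int\zeta^2|w|^q|\nabla w|\le C\int_{\supp\zeta}|w|^{q-2},
\end{equation}
where $C$ depends only on $q$, $C_0$ and $\|\nabla\zeta\|_\infty$.
\end{lemma}
\begin{proof}
Let $\eta=\zeta^2$. We test the equation of $u$ with $\eta\,a(u,v)$ and that of $v$ with $\eta\,b(u,v)$. Adding the results, we have
\begin{multline*}
\int\eta\Big[(a+a_u)|\nabla u|^p+a_vA_p(\nabla u)\cdot\nabla v+b_uA_p(\nabla v)\cdot\nabla u+(b+b_v)|\nabla v|^p\Big]\\
=-\int\big(aA_p(\nabla u)+bA_p(\nabla v)\big)\cdot\nabla\eta .
\end{multline*}
Recall that $a_v,b_u\le0$ and that $A_p(\xi)\cdot\xi'\le|\xi|^p/p'+|\xi'|^p/p$. Lemma \ref{weights} then yields
\[
\int\eta\,e^{-2u}\theta(w)\big(|\nabla u|^p+|\nabla v|^p\big)\le4\int|\nabla\eta|\,e^{-2u}\theta'(w)\big(|\nabla u|^{p-1}+|\nabla v|^{p-1}\big).
\]
We add the same inequality with $u$ and $v$ exchanged, and we set $H=|\nabla u|+|\nabla v|$. Since $u$ and $v$ are bounded,
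\[
I:=\int\zeta^2|w|^qH^p\le C\int\zeta|\nabla\zeta||w|^{q-1}H^{p-1}\le C\,I^{1/p'}\Big(\int_{\supp\zeta}|w|^{q-p}\Big)^{1/p},
\]
where we used $2/p'\le1$. Hence $I\le C\int_{\supp\zeta}|w|^{q-2}$. Since $|\nabla w|\le1+H^p$, \eqref{twoeq} follows.
\end{proof}

\subsection{Proof of the H\"older estimate}
The iteration of fractional differences below is modeled on those of Capogna \cite{Ca} and Domokos \cite{Do}. In those works the gain at each step comes from ellipticity, whereas here it comes from \eqref{twoeq}.

\begin{proof}[Proof of Theorem \ref{holder}]
By invariance and by Lemma \ref{harnack}, we may assume that $x_0=0$, $r=1$ and $0\le u\le C_0$ in $B_2$. Fix $Y$ in the Lie algebra with $|Y|=1$. For $h>0$ set
\[
\tau_hx=\exp(hY)\,x,\qquad d_hu=u\circ\tau_h-u,\qquad d^2_hu=(d_hu)\circ\tau_h-d_hu .
\]
Since $\tau_h\circ\tau_h=\tau_{2h}$, we have
\begin{equation}\label{zyg}
d_{2h}u=2\,d_hu+d_h^2u.
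\end{equation}
Let $\rho_k=\frac32+2^{-k-2}$. We claim that for every $k\ge0$ there are $C_k,h_k>0$, depending only on $\G$ and $k$, such that
\begin{equation}\label{ind}
\int_{B_{\rho_k}}|d_hu|^{3k+1}\le C_kh^{k/s}\qquad\text{for }0<h\le h_k.
\end{equation}

This is clear for $k=0$. Assume it for some $k$, and set
\[
q=3k+3,\qquad w=d_hu,\qquad F=|w|^qw,\qquad \rho'=\tfrac12(\rho_k+\rho_{k+1}).
\]
For small $h$, the function $u\circ\tau_h$ is a solution in $B_{\rho_0}$ with values in $[0,C_0]$. Lemma \ref{two} and \eqref{ind} give
\[
\int_{B_{\rho'}}|\nabla F|\le C\int_{B_{\rho_k}}|w|^{3k+1}\le Ch^{k/s}.
\]
Now $|F\circ\tau_h-F|\ge2^{-q}|d_h^2u|^{q+1}$. Therefore, by Lemma \ref{transl},
\[
\int_{B_{\rho_{k+1}}}|d_h^2u|^{3k+4}\le Ch^{(k+1)/s}.
\]
Let $\omega(h)$ be the norm of $d_hu$ in $L^{3k+4}(B_{\rho_{k+1}})$, and let $\beta=\frac{k+1}{s(3k+4)}<1$. By \eqref{zyg}, for small $h$,
\[
h^{-\beta}\omega(h)\le2^{\beta-1}(2h)^{-\beta}\omega(2h)+C .
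\]
Since $\omega$ is bounded and $2^{\beta-1}<1$, iteration shows that $\omega(h)\le Ch^\beta$. This is \eqref{ind} for $k+1$.

As $Y$ is arbitrary, we have proved that
\[
\int_{B_{3/2}}|u(gx)-u(x)|^{3k+1}dx\le C_k|g|^{k/s}\qquad\text{for }|g|\le h_k.
\]
Let $B^e$ be a Euclidean ball of small radius $\varrho$ contained in $B_{3/2}$. If $x,y\in B^e$, then $y=gx$ with $|g|\le C\varrho$, and the map $y\mapsto yx^{-1}$ preserves the measure. Hence
\[
\frac1{|B^e|^2}\int_{B^e}\int_{B^e}|u(y)-u(x)|^{3k+1}\,dy\,dx\le C\varrho^{\frac ks-n}.
\]
By Campanato's criterion, for large $k$ the function $u$ is H\"older continuous on $B_1$ in the Euclidean sense, with exponent $\frac{k/s-n}{3k+1}$ and with a norm depending only on $\G$ and $k$. This exponent tends to $\frac1{3s}$ as $k\to\infty$, and \eqref{dist} concludes the proof.
\end{proof}

\subsection{Approximation scheme}
Let $K\subset\G$ be compact and let $\Omega=\G\setminus K$. We denote by $\mathcal A$ the set of compactly supported Lipschitz functions which equal $1$ near $K$. For $1\le p\le\frac32$ we set
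\[
\Cap_p(K)=\inf_{\varphi\in\mathcal A}\int_\G|\nabla\varphi|^p .
\]
By truncation, the infimum may be restricted to $0\le\varphi\le1$. From now on we assume that
\[
c:=\Cap_1(K)>0 .
\]
By \eqref{sob}, this holds in particular when $|K|>0$.

We first observe that
\begin{equation}\label{caplim}
\lim_{p\to1^+}\Cap_p(K)=c .
\end{equation}
The upper bound follows by fixing $\varphi$. For the lower bound, let $0\le\varphi\le1$ be in $\mathcal A$ and let $\kappa=1+p^*/p'$, which tends to $1$. Then
\[
c\le\int|\nabla\varphi^\kappa|\le\kappa\|\varphi\|_{p^*}^{\kappa-1}\|\nabla\varphi\|_p\le\kappa C^{\kappa-1}\|\nabla\varphi\|_p^\kappa ,
\]
and it suffices to minimize over $\varphi$.

For $p>1$, let $\mathcal A_p\subset L^{p^*}(\G)$ be the closure of $\mathcal A$ in the norm $\|\nabla\varphi\|_p$. The capacitary potential $v_p$ is the minimizer of $\int|\nabla\varphi|^p$ in the affine space $\mathcal A_p$. It satisfies $0\le v_p\le1$, it equals $1$ a.e. on $K$, it is $p$-harmonic in $\Omega$, and it is a weak supersolution in $\G$. By the weak Harnack inequality \cite{CDG1}, it is locally bounded away from zero. We set
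\begin{equation}\label{up}
u_p=(1-p)\log v_p\ge0,\qquad c_p=(p-1)^{p-1}\Cap_p(K).
\end{equation}
Then $u_p$ solves \eqref{eqp} in $\Omega$, and $c_p\to c$ by \eqref{caplim}.

Since $e^{-u_p}A_p(\nabla u_p)=-(p-1)^{p-1}A_p(\nabla v_p)$, the Euler--Lagrange equation of $v_p$ reads
\begin{equation}\label{flux}
-\int e^{-u_p}A_p(\nabla u_p)\cdot\nabla\varphi=c_p\qquad\text{for all }\varphi\in\mathcal A_p.
\end{equation}
If $\gamma$ is Lipschitz with $\gamma(0)=0$ and $\gamma(1)=1$, then $\gamma(v_p)\in\mathcal A_p$. Likewise, $v_p+\varphi\,(e^{u_p}-1)\in\mathcal A_p$ for every compactly supported Lipschitz $\varphi$, because $e^{u_p}-1$ is a function of $v_p$ that vanishes at $v_p=1$. Using this function and $v_p$ in \eqref{flux}, we obtain
\begin{equation}\label{glob}
\int\varphi|\nabla u_p|^p=-\int(1-e^{-u_p})A_p(\nabla u_p)\cdot\nabla\varphi .
\end{equation}

\begin{lemma}\label{growth}
There are $R_1,C>0$, depending on $K$, such that for $p$ close to $1$
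\[
0\le u_p\le C\ \text{ in }B_{R_1},\qquad \big|u_p(x)-(Q-p)\log\|x\|\big|\le C\ \text{ for }\|x\|\ge R_1.
\]
Moreover, $\int_{B_R}|\nabla u_p|^p\le C_R$ for every $R$.
\end{lemma}
\begin{proof}
Let $S_R=\{R\le\|x\|\le2R\}$. Since $\G\setminus\{0\}$ is connected, $S_1$ is covered by finitely many balls with connected union whose doubles avoid a neighborhood of $0$. By dilation and Lemma \ref{harnack}, there is $R_1$ such that $K\subset B_{R_1}$ and
\[
\osc_{S_R}u_p\le C,\qquad\int_{S_R}|\nabla u_p|^p\le CR^{Q-p}\qquad\text{for }R\ge R_1 .
\]
Let $M=\sup_{S_R}u_p$. In \eqref{flux} we take a cut-off function between $B_R$ and $B_{2R}$, and we obtain $c_p\le Ce^{-M}R^{Q-p}$.

By the minimum principle for $v_p$, we have $u_p\le M$ in $B_R$. So $\psi=(1-(u_p-M)_+)_+\in\mathcal A_p$ equals $1$ in $B_R$. By \eqref{flux} and \eqref{sob},
\[
c_p\ge e^{-M-1}\int|\nabla\psi|^p\ge C^{-1}e^{-M}R^{Q-p}.
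\]
Since $c_p\to c>0$, the pointwise bounds follow. The last assertion follows from \eqref{glob}, with $\varphi$ the square of a cut-off function, and from the H\"older inequality.
\end{proof}

\section{Notion of solution and existence result for $p=1$}\label{sec:1}

\begin{defin}\label{def1}
Let $U\subset\G$ be open. A function $u\in C(U)\cap BV_{\rm loc}(U)$ is a \emph{solution} in $U$ if there is $z\in\mathcal{DM}^\infty_{\rm loc}(U)$, with $\|z\|_\infty\le1$, such that
\[
\Div z=|Du|\qquad\text{and}\qquad(z,Du)=|Du|\qquad\text{as measures in }U.
\]
It is a \emph{subsolution} if the first equality is replaced by $\Div z\ge|Du|$, and a \emph{supersolution} if it is replaced by $\Div z\le|Du|$. We call $u$ \emph{proper} if $u(x)\to+\infty$ as $\|x\|\to\infty$.
\end{defin}

\begin{remark}\label{remHI}
This is the formulation of \cite{MS,BOP}, with continuity added. It implies the variational principle of \cite{HI}. Indeed, let $v\in C(U)\cap BV_{\rm loc}(U)$ coincide with $u$ outside a compact subset of an open set $V\Subset U$. Then
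\[
\int_V(v-u)\,d|Du|=\int_V(v-u)\Div z=\int_V(z,Du)-\int_V(z,Dv)\ge|Du|(V)-|Dv|(V).
\]
Thus $u$ minimizes $v\mapsto|Dv|(V)+\int_Vv\,d|Du|$.
\end{remark}

Here is the main result of the paper.

\begin{theorem}\label{main}
Let $\G$ be a Carnot group of step $s$ and homogeneous dimension $Q\ge2$. Let $K\subset\G$ be compact with $\Cap_1(K)>0$. Among the nonnegative proper solutions in $\Omega=\G\setminus K$ there is a smallest one, $u$. It has the following properties.
\begin{enumerate}
\item[(i)] The functions $u_p$ in \eqref{up} converge to $u$ locally uniformly in $\Omega$ as $p\to1^+$.
\item[(ii)] For every $\alpha\in(0,\frac1{3s})$ there is $C=C(\G,\alpha)$ such that
\[
|u(x)-u(y)|\le C\Big(\frac{d(x,y)}{d(x,K)}\Big)^\alpha\qquad\text{whenever }d(x,y)<\tfrac14d(x,K).
\]
\item[(iii)] The function $u$ is bounded on bounded sets, and $u(x)=(Q-1)\log\|x\|+O(1)$ as $\|x\|\to\infty$.
\item[(iv)] Extended by zero on $K$, $u$ belongs to $BV_{\rm loc}(\G)$ and $|Du|(K)=0$. Moreover,
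\[
P(\{u<t\})=e^t\Cap_1(K)\qquad\text{for a.e. }t>0 .
\]
\item[(v)] Every nonnegative proper solution in $\Omega$ which tends to $0$ at $\partial K$ coincides with $u$.
\end{enumerate}
\end{theorem}

\begin{remark}
The condition $u=0$ on $K$ is expressed by minimality and by (iv). Continuity up to $\partial K$ cannot be required for all $K$, since already in $\R^n$ a conical vertex of $K$ may stay at rest for a positive time. By (v), $u$ is the solution with continuous boundary values whenever such a solution exists. Boundary continuity is discussed in Section \ref{sec:lip}.
\end{remark}

\subsection{Existence of a limit function and identification of the vector field}

\begin{lemma}\label{limit}
Every sequence $p\to1^+$ has a subsequence along which $u_p\to u$ locally uniformly in $\Omega$. The limit $u$ is a nonnegative proper solution in $\Omega$ satisfying (ii) and (iii), and its extension by zero is in $BV_{\rm loc}(\G)$. The associated field $z$ is defined on $\G$, and
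\begin{gather}
-\int e^{-u}z\cdot\nabla\varphi=c\qquad\text{for all }\varphi\in\mathcal A,\label{flux1}\\
\int\varphi\,d|Du|\le\int(1-e^{-u})|\nabla\varphi|\qquad\text{for all }\varphi\in\mathcal A,\ \varphi\ge0.\label{glob1}
\end{gather}
\end{lemma}
\begin{proof}
By Theorem \ref{holder} and Lemma \ref{growth}, a subsequence converges locally uniformly in $\Omega$, and the limit satisfies (ii) and (iii). As $u_p=0$ a.e. on $K$, the convergence also holds in $L^r_{\rm loc}(\G)$ for every finite $r$.

Up to a further subsequence, the measures $|\nabla u_p|^p\,dx$ converge weakly to a measure $\mu$ on $\G$. The inequality $t\le t^p/p+1/p'$ and lower semicontinuity give $u\in BV_{\rm loc}(\G)$ and $|Du|\le\mu$. For $r<p'$,
\[
\|A_p(\nabla u_p)\|_{L^r(B_R)}\le C_R^{1/p'}|B_R|^{\frac1r-\frac1{p'}} .
\]
So we may assume that $A_p(\nabla u_p)\rightharpoonup z$ in $L^r_{\rm loc}(\G)$ for every finite $r$, with $\|z\|_\infty\le1$. Now \eqref{flux1} and \eqref{glob1} follow from \eqref{flux} and \eqref{glob}.

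In $\Omega$ we have $\Div A_p(\nabla u_p)=|\nabla u_p|^p$ and $\Div(e^{-u_p}A_p(\nabla u_p))=0$. Hence $\Div z=\mu$ and $\Div(e^{-u}z)=0$ in $\Omega$. We now close the chain of inequalities as in \cite{BOP}. By Lemma \ref{leib},
\[
e^{-u}|Du|\le e^{-u}\Div z=\Div(e^{-u}z)+e^{-u}(z,Du)=e^{-u}(z,Du)\le e^{-u}|Du| .
\]
Therefore $\Div z=(z,Du)=|Du|$ in $\Omega$.
\end{proof}

\subsection{Initial datum and comparison}
Let $u$ and $z$ be as in Lemma \ref{limit}. Choose $\varphi_j\in\mathcal A$ with $0\le\varphi_j\le1$ and $\int|\nabla\varphi_j|\to c$. By \eqref{flux1} we have $c\le\int e^{-u}|\nabla\varphi_j|$. Together with \eqref{glob1}, this gives
\begin{equation}\label{epsj}
\int\varphi_j\,d|Du|\le\varepsilon_j:=\int(1-e^{-u})|\nabla\varphi_j|\le\int|\nabla\varphi_j|-c\longrightarrow0 .
\end{equation}

\begin{lemma}\label{perim}
The function $u$ satisfies (iv).
\end{lemma}
\begin{proof}
Since $\varphi_j=1$ on $K$, \eqref{epsj} gives $|Du|(K)=0$. Let $\gamma\in C^1(\R)$ be nondecreasing, with $\gamma=0$ near $0$ and $\gamma=1$ near $+\infty$. The field $(1-\gamma(u))e^{-u}z$ has bounded support. By Lemma \ref{leib}, its divergence in $\Omega$ is $-\gamma'(u)e^{-u}|Du|$. Testing with $1-\varphi_j$ and using \eqref{flux1}, we find
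\[
\int_\Omega(1-\varphi_j)\gamma'(u)e^{-u}\,d|Du|=c+\int\gamma(u)e^{-u}z\cdot\nabla\varphi_j .
\]
Since $\gamma(u)\le C(1-e^{-u})$, the last integral is $O(\varepsilon_j)$. We let $j\to\infty$, using \eqref{epsj} on the left-hand side as well, and we apply the coarea formula:
\[
\int_0^\infty\gamma'(t)e^{-t}P(\{u<t\})\,dt=c .
\]
Here $\gamma'$ is an arbitrary nonnegative function in $C_c((0,\infty))$ with integral $1$, so the claim follows.
\end{proof}

The weights of Lemma \ref{weights} also give a comparison principle. For Riemannian and Euclidean results of this type see \cite{HI,LS}.

\begin{lemma}\label{two1}
Let $\bar u$ be a subsolution and $v$ a supersolution in $U$. Let $w=\bar u-v$ and $\theta=\theta_3$. For every Lipschitz $\eta\ge0$ with compact support in $U$,
\begin{equation}\label{two1eq}
\int\eta\,e^{-2\bar u}\theta(w)\,d\big(|D\bar u|+|Dv|\big)\le4\int|\nabla\eta|\,e^{-2\bar u}\theta'(w).
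\end{equation}
In particular, if $\{w>0\}$ has compact closure in $U$, then $\bar u\le v$.
\end{lemma}
\begin{proof}
Let $\bar z$ and $\tilde z$ be the fields of $\bar u$ and $v$. Let $a,b$ be given by \eqref{ab} with $p=1$, evaluated at $(\bar u,v)$. Recall that $a\ge0$ and $b,a_v,b_u\le0$. By Lemmas \ref{leib} and \ref{weights},
\[
\Div(a\bar z+b\tilde z)\ge(a+a_u+b_u)|D\bar u|+(b+b_v+a_v)|Dv|=\tfrac12e^{-2\bar u}\theta(w)\big(|D\bar u|+|Dv|\big).
\]
For $p=1$ we have $|a|,|b|\le e^{-2\bar u}\theta'$, so testing with $\eta$ gives \eqref{two1eq}. If $\{w>0\}\Subset U$, we take $\eta=1$ near its closure. Then $w_+^4$ has compact support and $D(w_+^4)=0$, so $w_+=0$.
\end{proof}

For $T>1$ we fix $\beta_T\in C^1([0,\infty))$ with $0\le\beta_T'\le1$, $\beta_T\le T$, and $\beta_T(t)=t$ for $t\le T-1$. By Lemma \ref{leib}, the composition of $\beta_T$ with a nonnegative solution is a subsolution. The next lemma shows that, for the function $u$, no hypothesis is needed along $\partial K$.

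\begin{lemma}\label{comp}
Let $U\subset\G$ be open and let $v\ge0$ be a supersolution in $U\setminus K$. Assume that, for every $T$, the set
\[
\{x\in U\setminus K:\ v(x)<\min(u(x),T)\}
\]
has compact closure contained in $U$. Then $u\le v$ in $U\setminus K$.
\end{lemma}
\begin{proof}
Let $\bar u=\beta_T(u)$ and $w=\bar u-v$, and extend $w_+$ by zero outside $U\setminus K$. Then
\[
0\le w_+\le\bar u\le C_T(1-e^{-u}).
\]
Choose $0\le\zeta\in C^1_c(U)$ equal to $1$ near the closure of $\{w>0\}$. We apply \eqref{two1eq} in $U\setminus K$ with $\eta=(1-\varphi_j)\zeta$, and we obtain
\[
\int(1-\varphi_j)w_+^3\,d\big(|D\bar u|+|Dv|\big)\le C_T\int w_+^2|\nabla\varphi_j|\le C_T\varepsilon_j .
\]
Hence the compactly supported function $f_j=(1-\varphi_j)w_+^4$ satisfies $|Df_j|(\G)\le C_T\varepsilon_j$. By \eqref{epsj}, we also have
\[
|D(\varphi_j\bar u)|(\G)\le\int\varphi_j\,d|Du|+\int\bar u|\nabla\varphi_j|\le C_T\varepsilon_j .
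\]
By the Sobolev inequality, $f_j$ and $\varphi_j\bar u$ tend to zero in $L^{1^*}(\G)$. Since $w_+^4\le f_j+T^3\varphi_j\bar u$, we get $w_+=0$. Finally we let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ be given by Lemma \ref{limit}. By Lemma \ref{comp} with $U=\G$, it lies below every nonnegative proper solution in $\Omega$. So it is the smallest one. In particular it does not depend on the subsequence, and (i) follows. Properties (ii), (iii) and (iv) are contained in Lemmas \ref{limit} and \ref{perim}.

Let $\tilde u$ be as in (v). We already know that $u\le\tilde u$. For $\varepsilon>0$, the set $\{\beta_T(\tilde u)>u+\varepsilon\}$ is bounded and stays away from $K$. By Lemma \ref{two1} it is empty. Letting $\varepsilon\to0$ and $T\to\infty$, we conclude that $\tilde u\le u$.
\end{proof}

\section{Further results and remarks}\label{sec:ex}

In this section $u$ is the function of Theorem \ref{main}, extended by zero on $K$.

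\subsection{The case of a noncharacteristic interior ball condition}\label{sec:lip}
For $x,\xi\in\R^n$ let $|\xi|_x^2=\sum_i(X_i(x)\cdot\xi)^2$. Given $r,\kappa>0$, we say that $x_0\in\partial K$ is \emph{$(r,\kappa)$-regular} if there is a Euclidean unit vector $\nu$ such that
\[
B^e_r(x_0-r\nu)\subset K\qquad\text{and}\qquad|\nu|_{x_0}\ge\kappa .
\]
For instance, if $K$ is the closure of a $C^2$ domain, then every noncharacteristic point of $\partial K$ is regular for some $r$ and $\kappa$.

\begin{theorem}\label{lip}
If $x_0$ is $(r,\kappa)$-regular, then $u(x)\le\Lambda|x-x_0|$ for $|x-x_0|<\delta$, where $\Lambda$ and $\delta$ depend only on $K$, $r$ and $\kappa$.

If all points of $\partial K$ are $(r,\kappa)$-regular, then $u$ is locally Lipschitz on $\G$ for the Euclidean distance, and hence for $d$. In this case $u$ is the unique nonnegative proper solution vanishing continuously on $\partial K$, and it is a weak solution in the sense of \cite{HI}.
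\end{theorem}
\begin{proof}
Let $\phi(x)=|x-x_0+\frac r2\nu|-\frac r2$ and $U=B^e_\delta(x_0)$. For small $\delta$, we have $|\nabla\phi|\ge\kappa/2$ and $|\Div(\nabla\phi/|\nabla\phi|)|\le C$ in $U$. So $\Lambda\phi$ is a supersolution in $U$ for large $\Lambda$.

If $x\notin K$, then $|x-x_0+r\nu|\ge r$. Expanding the squares, we deduce
\[
\big|x-x_0+\tfrac r2\nu\big|^2\ge\tfrac{r^2}4+\tfrac12|x-x_0|^2 .
\]
Thus $\phi\ge0$ in $U\setminus K$, and $\phi$ has a positive lower bound in the part of $U\setminus K$ where $|x-x_0|\ge\delta/2$. As $u$ is locally bounded, Lemma \ref{comp} applies for large $\Lambda$. It gives $u\le\Lambda\phi\le\Lambda|x-x_0|$ in $U\setminus K$.

Assume now that all points of $\partial K$ are $(r,\kappa)$-regular. Then $u$ is continuous on $\G$, and near $K$ it is bounded by $\Lambda$ times the Euclidean distance from $K$. Hence there is $L$ such that $u\le L|g|$ on $g^{-1}K$ for all small $g$. We apply Lemma \ref{comp} with
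\[
U=\G\setminus g^{-1}K,\qquad v(x)=u(gx)+L|g|+\varepsilon .
\]
Its hypothesis holds because $v$ is proper and $u<v$ near $g^{-1}K$. Letting $\varepsilon\to0$, we find $u(x)\le u(gx)+L|g|$ for all $x\in\G$. Replacing $g$ with $g^{-1}$, we get $|u(gx)-u(x)|\le L|g|$. Since $|yx^{-1}|\le C|x-y|$ on bounded sets, $u$ is locally Lipschitz. The last sentence of the statement follows from Theorem \ref{main}(v) and Remark \ref{remHI}.
\end{proof}

Sets of this kind are abundant in every Carnot group. To see this we use an inf-convolution argument from control theory \cite{CLSS}.

\begin{proposition}
Let $K$ be a nonempty compact set and let $V$ be an open neighborhood of $K$. There are $r,\kappa>0$ and a compact set $K'$, with $K\subset K'\subset V$, all of whose boundary points are $(r,\kappa)$-regular.
\end{proposition}
\begin{proof}
Let $\varrho=d(\cdot,K)$, and fix $\delta>0$ with $\{\varrho\le\delta\}\subset V$. We set
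\[
\varrho_\varepsilon(x)=\min_y\Big\{\varrho(y)+\frac{|x-y|^2}{2\varepsilon}\Big\},\qquad K'=\{\varrho_\varepsilon\le\delta\}.
\]
For small $\varepsilon$ we have $K\subset K'\subset V$. Let $x_0\in\partial K'$, so that $\varrho_\varepsilon(x_0)=\delta$. Let $y$ be a minimum point for $x_0$, and put $\xi=(x_0-y)/\varepsilon$. Then $|x_0-y|\le\sqrt{2\varepsilon\delta}$ and, by \eqref{dist},
\[
\tfrac12\varepsilon|\xi|^2\le\varrho(x_0)-\varrho(y)\le C|x_0-y|^{1/s}.
\]
Hence $\varepsilon|\xi|^2\to0$ as $\varepsilon\to0$, uniformly in $x_0$. In particular $\varrho(y)>0$ for small $\varepsilon$.

We move $y$ toward $K$ along a shortest horizontal path, with unit speed. Then $\varrho$ decreases at unit rate, so the minimality of $y$ gives $|\xi|_y\ge1$. It follows that
\[
|\xi|_{x_0}\ge1-C\varepsilon|\xi|^2\ge\tfrac12,\qquad C^{-1}\le|\xi|\le\varepsilon^{-1/2}.
\]
The ball $B^e_{\varepsilon|\xi|}(y)$ is contained in $K'$, and its outer normal at $x_0$ is $\xi/|\xi|$. So we may take $r=\varepsilon/C$ and $\kappa=\sqrt\varepsilon/2$.
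\end{proof}

\subsection{The case of groups of Heisenberg type}
Let $\G$ be of Heisenberg type, with center $Z$ and Kaplan gauge $N$. In $\mathbb H^n$, $N$ is the Kor\'anyi gauge. The function $N$ is homogeneous of degree one, it is smooth outside $0$, and $\nabla N\ne0$ outside $Z$. Moreover, $N^{(p-Q)/(p-1)}$ is $p$-harmonic in $\G\setminus\{0\}$ for $1<p<Q$ \cite{CDG2}. Thus $(Q-p)\log N$ solves \eqref{eqp}. Letting $p\to1^+$, we see that
\[
v=(Q-1)\log N
\]
is a solution in $\G\setminus\{0\}$, with field $\nu=\nabla N/|\nabla N|$.

Translates of $v$ can serve as barriers in Lemma \ref{comp}. So the proof of Theorem \ref{lip} also covers the interior gauge-ball condition of \cite{PV}.

The following is the counterpart of the blow-down lemma of \cite{HI}.

\begin{theorem}\label{asym}
Let $\G$ be of Heisenberg type and let $K$ be compact with $\Cap_1(K)>0$. Then
\[
\lim_{\|x\|\to\infty}\big(u(x)-(Q-1)\log N(x)\big)=\log\frac{P(\{N<1\})}{\Cap_1(K)} .
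\]
\end{theorem}
\begin{proof}
By Lemma \ref{leib}, outside a large ball we have
\[
\Div\big(e^{u-2v}(z-2\nu)\big)=2e^{u-2v}\Big[\big(|Du|-(\nu,Du)\big)+\big(|\nabla v|-z\cdot\nabla v\big)\Big].
\]
Both terms in the bracket are nonnegative. By Theorem \ref{main}(iii), $e^{u-2v}$ is comparable to $\|x\|^{1-Q}$. We test with cut-off functions whose gradients are supported in a fixed annulus and in $\{R\le\|x\|\le2R\}$, and we let $R\to\infty$. This shows that the bracket, multiplied by $\|x\|^{1-Q}$, has finite mass near infinity.

Set $u_R=u\circ\delta_R-(Q-1)\log R$ and $z_R=z\circ\delta_R$. The above mass is invariant under scaling. Hence, as $R\to\infty$,
\begin{equation}\label{diss}
|Du_R|-(\nu,Du_R)\to0,\qquad|\nabla v|\,(1-z_R\cdot\nu)\to0
\end{equation}
in total variation on compact subsets of $\G\setminus\{0\}$. By Theorem \ref{main}(ii) and (iii), every sequence $R\to\infty$ has a subsequence along which $u_R\to u_\infty$ locally uniformly in $\G\setminus\{0\}$.

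We work in $\G\setminus Z$, where $\nu$ is smooth and $|\nabla v|>0$. Since $|z_R-\nu|^2\le2(1-z_R\cdot\nu)$, the second limit in \eqref{diss} gives $z_R\to\nu$ in $L^1_{\rm loc}$. Therefore
\[
|Du_R|=\Div z_R\rightharpoonup\Div\nu=|\nabla v|\qquad\text{as measures.}
\]
The first limit in \eqref{diss} and the Cauchy--Schwarz inequality give $Du_R-\nu|Du_R|\to0$. Hence $Du_\infty=\nu|\nabla v|=\nabla v$ in $\G\setminus Z$. This set is connected and dense, so $u_\infty=v+k$ in $\G\setminus\{0\}$ for some constant $k$.

To compute $k$, let $\gamma$ be smooth, equal to $1$ near $0$ and to $0$ near $+\infty$. By \eqref{flux1} and scaling, $-\int e^{-u_R}z_R\cdot\nabla\gamma(N)=c$ for large $R$. Passing to the limit and using the coarea formula, we obtain
\[
c=-e^{-k}\int N^{1-Q}\gamma'(N)|\nabla N|=e^{-k}P(\{N<1\}).
\]
Thus $k$ does not depend on the subsequence, and the theorem follows.
\end{proof}

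\end{document}
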